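\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\Delta_{\mathrm d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Continuum limit for the Ablowitz--Ladik system]{A Short Proof of the Continuum Limit for the Ablowitz--Ladik System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Ouyang, Visan, and Wu proved that the Ablowitz--Ladik system with $L^2$ data converges, in the continuum limit, to a decoupled pair of cubic nonlinear Schr\"odinger equations. We give a short proof of their theorem by a Gronwall argument. It uses no compactness argument for the lattice solutions and no conservation law other than the mass. It also removes the restriction on the frequency truncation of the data.
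\end{abstract}

\maketitle

\section{Introduction}

The Ablowitz--Ladik system \cite{AL} is the lattice equation
\begin{equation}\label{AL}\tag{AL}
\ui\partial_\tau\alpha_n=-(\alpha_{n-1}-2\alpha_n+\alpha_{n+1})+\sigma|\alpha_n|^2(\alpha_{n-1}+\alpha_{n+1})
\end{equation}
for $\alpha:\R\times\Z\to\C$. Here $\sigma=1$ is the defocusing case and $\sigma=-1$ the focusing case. It is an integrable discretization of the cubic Schr\"odinger equation, which should describe solutions of amplitude $h$ and length scale $h^{-1}$ over times of order $h^{-2}$.

For lattices with an on-site nonlinearity and data of finite energy, continuum limits of this kind were established by Kirkpatrick, Lenzmann, and Staffilani \cite{KLS} and by Hong and Yang \cite{HY}. Killip, Ouyang, Visan, and Wu \cite{KOVW} treated \eqref{AL} with data in $L^2$, carried by both of the frequencies $0$ and $\pi$. They discovered that the limit is the decoupled system
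\begin{equation}\label{NLS}\tag{NLS}
\ui\partial_t\psi=-\Delta\psi+2\sigma|\psi|^2\psi,\qquad
-\ui\partial_t\phi=-\Delta\phi+2\sigma|\phi|^2\phi .
\end{equation}

The difficulty at this regularity is that the lattice dispersion relation $2-2\cos\theta$ has inflection points at $\theta=\pm\frac\pi2$, where the Strichartz estimates degenerate. In \cite{KOVW}, a higher conservation law keeps the solution away from these frequencies, and this leads to uniform Strichartz bounds. The authors then prove equicontinuity (using the generating function of the conserved quantities) and tightness, and finally identify the subsequential limits. Ouyang \cite{Ouyang} later carried out this compactness scheme for the on-site model, with almost conservation laws in place of integrability. We know of no proof for \eqref{AL} other than that of \cite{KOVW}. Our purpose is to replace it by a direct estimate, in which it does not matter at which frequencies the error lives.

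We keep the formulation of \cite{KOVW}. Given $\psi_0,\phi_0\in L^2(\R)$, the lattice data are
\begin{equation}\label{data}
\alpha_n(0)=h[P_{\leq N}\psi_0](hn)+(-1)^nh[P_{\leq N}\phi_0](hn),\qquad N=h^{-\gamma},
\end{equation}
where $P_{\leq N}$ is the sharp cutoff to $|\xi|\leq N$ and
\begin{equation}\label{small h}
0<h\leq1,\qquad h\bigl[\|\psi_0\|_{L^2}^2+\|\phi_0\|_{L^2}^2\bigr]\leq\tfrac1{100}.
\end{equation}
The two halves of the Fourier series of the solution define two functions on the line:
\begin{equation}\label{reconstruction}
\begin{aligned}
\widehat{\psi^h}(t,\xi)&=\widehat\alpha(h^{-2}t,h\xi)\,\chi_{(-\frac\pi2,\frac\pi2)}(h\xi),\\
\widehat{\phi^h}(t,\xi)&=e^{4\ui h^{-2}t}\,\widehat\alpha(h^{-2}t,h\xi+\pi)\,\chi_{(-\frac\pi2,\frac\pi2)}(h\xi).
\end{aligned}
\end{equation}
On the continuum side, Tsutsumi \cite{Tsutsumi} proved that for data in $L^2(\R)$, each equation in \eqref{NLS} has a unique global solution (in the Duhamel sense) in $C_tL^2_x\cap L^6_{t,\mathrm{loc}}L^6_x$.

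\begin{theorem}\label{T:main}
Let $\psi,\phi\in C_tL^2_x\cap L^6_{t,\mathrm{loc}}L^6_x$ be the global solutions of \eqref{NLS} with data $\psi_0,\phi_0\in L^2(\R)$, and let $0<\gamma\leq1$. For $h$ as in \eqref{small h}, the solution of \eqref{AL} with data \eqref{data} is global. For every $T>0$,
\begin{equation}\label{E:main}
\psi^h\to\psi\qtq{and}\phi^h\to\phi\qtq{in}C_tL^2_x([-T,T]\times\R)\quad\text{as $h\to0$.}
\end{equation}
More generally, \eqref{E:main} holds for any $h$-dependent data $\alpha(0)\in\ell^2(\Z)$ such that
\begin{equation}\label{general data}
\psi^h(0)\to\psi_0\qtq{and}\phi^h(0)\to\phi_0\qtq{in}L^2(\R).
\end{equation}
\end{theorem}

The main theorem of \cite{KOVW} is the case of the data \eqref{data} with $0<\gamma\leq\frac{13}{18}$. Condition \eqref{general data} is just \eqref{E:main} at $t=0$, so it cannot be weakened.

\subsection{Outline of the proof}
Write $(J\alpha)_n=\alpha_{n-1}+\alpha_{n+1}$, so that the nonlinearity is $\sigma|\alpha|^2J\alpha$. The idea is to arrange matters so that we need pointwise control only of $J\alpha$, and never of $\alpha$ itself.

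In Section~\ref{S:mass} we compare a solution $\alpha$ with an approximate solution $v$. Differentiating $\|\alpha-v\|_{\ell^2}^2$ would produce terms that call for a bound on $\|\alpha\|_{\ell^\infty}$. We differentiate instead an equivalent quantity, obtained by polarizing the conserved mass. Its growth rate involves only $\|v\|_{\ell^\infty}$ and $\|J\alpha\|_{\ell^\infty}$. This is in the spirit of the relative entropy method of Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna}. The density we use is Calabi's diastasis \cite{Calabi} for the hyperbolic disk or the sphere.

In Section~\ref{S:Strichartz} we bound $J\alpha$ in $L^2_\tau\ell^\infty_n$. The symbol $2\cos\theta$ of $J$ vanishes at the inflection points, so $J$ restores the decay rate $|\tau|^{-1/2}$ of the linear flow. This linear fact is an instance of the damped estimates of Kenig, Ponce, and Vega \cite{KPV}. Its relevance to \eqref{AL} was observed by Stewart \cite{Stewart} in his study of small localized solutions; see also \cite{KOVW2}. Our observation is that, because the mass is conserved, Duhamel's formula becomes a closed \emph{linear} inequality for $\|J\alpha\|_{\ell^\infty}$.

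In Section~\ref{S:convergence} we write down $v$ explicitly in terms of mollifications of $\psi$ and $\phi$. As found in \cite{KOVW}, two of the interactions between these waves cancel and the other two are nonresonant. We absorb the latter into a cubic corrector, a standard device in the justification of modulation equations \cite{KSM}.

Besides the existence of $\psi$ and $\phi$, we quote only van der Corput's lemma and one Strichartz estimate on the line. Both are stated below.

\section{Preliminaries}\label{S:prelim}

We write $A\lesssim B$ if $A\leq CB$ with an absolute constant $C$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Lattice time is denoted by $\tau$ and continuum time by $t$. Our Fourier transforms are
\[
\widehat F(\xi)=\int_\R F(x)e^{-\ui x\xi}\,dx\qtq{and}\widehat c(\theta)=\sum_{n\in\Z}c_ne^{-\ui n\theta}.
\]
The operator $J$ is self-adjoint on $\ell^2$ and has norm at most $2$ on each $\ell^p$. We set
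\[
\DD=J-2\qtq{and}\E(v)=\ui\partial_\tau v+\DD v-\sigma|v|^2Jv,
\]
so that \eqref{AL} reads $\E(\alpha)=0$.

If $F\in L^2(\R)$ and $\widehat F$ is supported in $[-\frac\pi h,\frac\pi h]$, then $F$ is continuous, and Fourier inversion and Plancherel give
\begin{equation}\label{sampling}
hF(hn)=\int_{-\pi}^\pi\widehat F\bigl(\tfrac\theta h\bigr)e^{\ui n\theta}\,\tfrac{d\theta}{2\pi}
\qtq{and}\|F(hn)\|_{\ell^2_n}=h^{-\frac12}\|F\|_{L^2}.
\end{equation}
Now let $f,g\in L^2(\R)$ have Fourier support in $[-\frac\pi{2h},\frac\pi{2h}]$, and put
\[
\omega_n(\tau)=(-1)^ne^{-4\ui\tau}.
\]
By \eqref{sampling}, the sequence $hf(hn)+h\omega_n(\tau)g(hn)$ has Fourier transform $\widehat f(\frac\theta h)$ for $|\theta|<\frac\pi2$ and $e^{-4\ui\tau}\widehat g(\frac{\theta-\pi}h)$ for $|\theta-\pi|<\frac\pi2$. Comparing with \eqref{reconstruction}, we see that for $\tau=h^{-2}t$,
\begin{equation}\label{isometry}
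\|\psi^h(t)-f\|_{L^2}^2+\|\phi^h(t)-g\|_{L^2}^2
=h^{-1}\bigl\|\alpha_n(\tau)-hf(hn)-h\omega_n(\tau)g(hn)\bigr\|_{\ell^2_n}^2 .
\end{equation}

Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Stein} states that if $\Phi$ is smooth and real-valued, with $|\Phi''|\geq\mu>0$ on $(a,b)$, then
\begin{equation}\label{vdC}
\Bigl|\int_a^be^{\ui\Phi(\theta)}\,d\theta\Bigr|\lesssim\mu^{-\frac12}.
\end{equation}
The Strichartz estimate we need \cite{GV} is
\begin{equation}\label{GV}
\|e^{\ui t\Delta}F\|_{L^4_tL^\infty_x(\R\times\R)}\lesssim\|F\|_{L^2(\R)}.
\end{equation}

\section{Mass and Relative Mass}\label{S:mass}

We first recall the standard argument for global existence. It rests on the mass
\[
M(\alpha)=-\sigma\sum_{n}\log\bigl(1-\sigma|\alpha_n|^2\bigr)
\]
and on the following form of \eqref{AL}:
\begin{equation}\label{AL'}
\partial_\tau\alpha=\ui\bigl(1-\sigma|\alpha|^2\bigr)J\alpha-2\ui\alpha .
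\end{equation}

\begin{proposition}\label{P:mass}
If $\|\alpha(0)\|_{\ell^2}\leq\frac1{10}$, then \eqref{AL} has a unique global solution in $C^1_\tau\ell^2_n$, and $\|\alpha(\tau)\|_{\ell^2}\leq2\|\alpha(0)\|_{\ell^2}$ for all $\tau\in\R$.
\end{proposition}

\begin{proof}
The right-hand side of \eqref{AL'} is Lipschitz on bounded subsets of $\ell^2$, so a unique solution exists for as long as it stays bounded. While $\|\alpha\|_{\ell^2}\leq\frac12$, we have
\[
\tfrac12\|\alpha\|_{\ell^2}^2\leq M(\alpha)\leq2\|\alpha\|_{\ell^2}^2
\qtq{and}
\partial_\tau M(\alpha)=-2\Im\sum_n\overline\alpha_n(J\alpha)_n=0 .
\]
Hence $\|\alpha(\tau)\|_{\ell^2}\leq2\|\alpha(0)\|_{\ell^2}\leq\frac15$, and by continuity this bound persists.
\end{proof}

For complex numbers $p,q$ of modulus at most $\frac12$, define the relative mass density
\[
m(p,q)=\sigma\log\frac{|1-\sigma p\overline q|^2}{(1-\sigma|p|^2)(1-\sigma|q|^2)}
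=\sigma\log\Bigl[1+\frac{\sigma|p-q|^2}{(1-\sigma|p|^2)(1-\sigma|q|^2)}\Bigr].
\]
Thus $m(p,0)$ is the density of $M$. The argument of the logarithm lies in $[\frac9{25},\frac{25}9]$, so the second expression shows that
\begin{equation}\label{coercive}
m(p,q)\simeq|p-q|^2 .
\end{equation}
The first expression gives the Wirtinger derivative
\begin{equation}\label{dm}
\partial_pm=\frac{\overline p}{1-\sigma|p|^2}-\frac{\overline q}{1-\sigma p\overline q}
=\frac{\overline p-\overline q}{(1-\sigma|p|^2)(1-\sigma p\overline q)} .
\end{equation}
As $m$ is symmetric, $\partial_qm$ is obtained by exchanging $p$ and $q$. Note that the factor $1-\sigma|p|^2$ in \eqref{dm} cancels the one in \eqref{AL'}.

\begin{proposition}[Stability]\label{P:stability}
Let $I\ni0$ be a compact interval, let $\alpha\in C^1(I;\ell^2)$ solve \eqref{AL}, and let $v\in W^{1,1}(I;\ell^2)$. If $|\alpha|,|v|\leq\frac12$ on $I\times\Z$, then
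\[
\|\alpha-v\|_{L^\infty_\tau\ell^2_n}\lesssim
\Bigl[\|\alpha(0)-v(0)\|_{\ell^2}+\|\E(v)\|_{L^1_\tau\ell^2_n}\Bigr]
\exp\Bigl\{C\|v\|_{L^2_\tau\ell^\infty_n}^2+C\|J\alpha\|_{L^2_\tau\ell^\infty_n}^2\Bigr\},
\]
where $C$ is an absolute constant and all spacetime norms are over $I\times\Z$.
\end{proposition}

\begin{proof}
Put $w=\alpha-v$ and $D=\sum_nm(\alpha_n,v_n)$. Then $D$ is absolutely continuous, and $D\simeq\|w\|_{\ell^2}^2$ by \eqref{coercive}. Introduce
\[
z=(1-\sigma\alpha\overline v)^{-1}\qtq{and}\zeta=(1-\sigma|v|^2)^{-1},
\]
both of which have modulus at most $\frac43$. The sequence $v$ obeys \eqref{AL'} with the extra term $-\ui\E(v)$ on the right. The terms $-2\ui\alpha$ and $-2\ui v$ do not contribute to $\partial_\tau D$, because $m(e^{\ui s}p,e^{\ui s}q)=m(p,q)$ for real $s$. So \eqref{dm} yields
\[
\partial_\tau D=2\Re\sum_n\bigl[\partial_pm\,\partial_\tau\alpha+\partial_qm\,\partial_\tau v\bigr]
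=-2\Im\sum_n\overline w\,\bigl[zJ\alpha-\overline zJv+\overline z\zeta\,\E(v)\bigr].
\]
We decompose
\[
zJ\alpha-\overline zJv=Jw+(\zeta-1)Jw+(z-\zeta)J\alpha-(\overline z-\zeta)Jv .
\]
The first term drops out, since $\sum\overline wJw$ is real. For the others, note that $\zeta$ is real and that
\[
\zeta-1=\sigma\zeta|v|^2\qtq{and}z-\zeta=\sigma z\zeta\,\overline vw .
\]
Therefore
\begin{align*}
|\partial_\tau D|&\lesssim\|v\|_{\ell^\infty}\bigl[\|v\|_{\ell^\infty}+\|J\alpha\|_{\ell^\infty}\bigr]\|w\|_{\ell^2}^2+\|\E(v)\|_{\ell^2}\|w\|_{\ell^2}\\
&\lesssim\bigl[\|v\|_{\ell^\infty}^2+\|J\alpha\|_{\ell^\infty}^2\bigr]D+\|\E(v)\|_{\ell^2}\sqrt D .
\end{align*}
To conclude, apply Gronwall's inequality to $\sqrt{D+\eta}$ and let $\eta\downarrow0$.
\end{proof}

\section{Strichartz Estimates}\label{S:Strichartz}

In this section we bound the norm of $J\alpha$ that appears in Proposition~\ref{P:stability}. We begin with the linear flow. Twice we will use the following case of Young's inequality, valid on any bounded interval $I$:
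\begin{equation}\label{Young}
\Bigl\|\int_I|\tau-s|^{-\frac12}G(s)\,ds\Bigr\|_{L^2(I)}\lesssim|I|^{\frac12}\|G\|_{L^2(I)} .
\end{equation}

\begin{lemma}\label{L:linear}
For $\tau\neq0$ and every bounded interval $I$,
\begin{align}
\|Je^{\ui\tau\DD}c\|_{\ell^\infty}&\lesssim|\tau|^{-\frac12}\|c\|_{\ell^1},\label{dispersive}\\
\|Je^{\ui\tau\DD}c\|_{L^2_\tau\ell^\infty_n(I\times\Z)}&\lesssim|I|^{\frac14}\|c\|_{\ell^2}.\label{Strichartz}
\end{align}
\end{lemma}

\begin{proof}
The operator $Je^{\ui\tau\DD}$ is convolution with
\[
\frac{e^{-2\ui\tau}}{\pi}\int_{-\pi/2}^{3\pi/2}\cos(\theta)\,e^{\ui(n\theta+2\tau\cos\theta)}\,d\theta .
\]
Write $\cos\theta=\int_0^1[\chi_{\{\cos\theta>\lambda\}}-\chi_{\{\cos\theta<-\lambda\}}]\,d\lambda$. Each of the two sets meets $[-\frac\pi2,\frac{3\pi}2]$ in an interval, on which the second derivative of the phase has modulus at least $2\lambda|\tau|$. By \eqref{vdC}, the kernel is bounded by a constant multiple of $\int_0^1(\lambda|\tau|)^{-1/2}\,d\lambda=2|\tau|^{-1/2}$. This proves \eqref{dispersive}.

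For $G\in L^2(I;\ell^1)$, \eqref{dispersive} and \eqref{Young} give
\[
\Bigl\|\int_Ie^{-\ui s\DD}JG(s)\,ds\Bigr\|_{\ell^2}^2
=\iint_{I^2}\bigl\langle Je^{\ui(\tau-s)\DD}G(s),JG(\tau)\bigr\rangle\,ds\,d\tau
\lesssim|I|^{\frac12}\|G\|_{L^2_\tau\ell^1_n}^2 ,
\]
and \eqref{Strichartz} follows by duality.
\end{proof}

\begin{proposition}\label{P:Strichartz}
Let $\alpha$ solve \eqref{AL} with $\|\alpha(0)\|_{\ell^2}\leq\frac1{10}$. For every bounded interval $I$,
\[
\|J\alpha\|_{L^2_\tau\ell^\infty_n(I\times\Z)}^2\lesssim1+|I|\,\|\alpha(0)\|_{\ell^2}^4 .
\]
\end{proposition}

\begin{proof}
Let $\eps=\|\alpha(0)\|_{\ell^2}$, which we may assume to be positive. Let $\tau_0$ be the left endpoint of $I$. By Duhamel's formula,
\[
J\alpha(\tau)=Je^{\ui(\tau-\tau_0)\DD}\alpha(\tau_0)-\ui\sigma\int_{\tau_0}^\tau Je^{\ui(\tau-s)\DD}\bigl[|\alpha|^2J\alpha\bigr](s)\,ds .
\]
Proposition~\ref{P:mass} shows that $\||\alpha|^2J\alpha\|_{\ell^1}\leq4\eps^2\|J\alpha\|_{\ell^\infty}$ and that $X=\|J\alpha\|_{L^2_\tau\ell^\infty_n(I\times\Z)}$ is finite. By Lemma~\ref{L:linear} and \eqref{Young},
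\[
X\lesssim|I|^{\frac14}\eps+|I|^{\frac12}\eps^2X .
\]
Hence there is an absolute constant $c>0$ such that $X\lesssim1$ whenever $|I|\leq c\,\eps^{-4}$. A general interval is a union of at most $1+c^{-1}\eps^4|I|$ such intervals.
\end{proof}

\section{Convergence of the flows}\label{S:convergence}

Fix $T>0$ and the solutions $\psi,\phi$ of Theorem~\ref{T:main}. Continuum spacetime norms are taken over $[-T,T]\times\R$, and lattice ones over $[-h^{-2}T,h^{-2}T]\times\Z$. We write $C_K$ for constants that may depend on $\psi,\phi,T$ and on the parameter $K$ introduced next, but not on $h$.

Choose a Schwartz function $\rho$ with $\int\rho=1$ and with $\widehat\rho$ supported in $[-1,1]$. For $K\geq1$, let $\rho_K(x)=K\rho(Kx)$ and mollify in space:
\[
f=\rho_K*\psi\qtq{and}g=\rho_K*\phi .
\]
By \eqref{NLS}, these functions solve the continuum equations up to the errors
\begin{align*}
r_f&:=\ui\partial_tf+\Delta f-2\sigma|f|^2f=2\sigma\bigl[\rho_K*(|\psi|^2\psi)-|f|^2f\bigr],\\
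r_g&:=\ui\partial_tg-\Delta g+2\sigma|g|^2g=-2\sigma\bigl[\rho_K*(|\phi|^2\phi)-|g|^2g\bigr].
\end{align*}

\begin{lemma}\label{L:mollify}
The norms $\|f\|_{L^2_tL^\infty_x}$ and $\|g\|_{L^2_tL^\infty_x}$ are bounded uniformly in $K$. Moreover, as $K\to\infty$,
\[
\delta_K:=\|f-\psi\|_{L^\infty_tL^2_x}+\|g-\phi\|_{L^\infty_tL^2_x}+\|r_f\|_{L^1_tL^2_x}+\|r_g\|_{L^1_tL^2_x}\to0 .
\]
\end{lemma}

\begin{proof}
Since $|\psi|^2\psi\in L^2_{t,x}\subset L^1_tL^2_x$, Duhamel's formula and \eqref{GV} show that $\psi\in L^4_tL^\infty_x\subset L^2_tL^\infty_x$. Convolution with $\rho_K$ increases this norm by at most the factor $\|\rho\|_{L^1}$. As $\rho_K$ is an approximate identity and $\psi\in C_tL^2_x\cap L^6_{t,x}$, we have $f\to\psi$ in both of these spaces. Thus $|f|^2f$ and $\rho_K*(|\psi|^2\psi)$ both tend to $|\psi|^2\psi$ in $L^2_{t,x}$, and so $r_f\to0$ in $L^1_tL^2_x$. The same arguments apply to $g$.
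\end{proof}

From now on $3K\leq\frac\pi{2h}$. In lattice formulas, a function $F(t,x)$ stands for its samples $F(h^2\tau,hn)$. If $F$ has spatial Fourier support in $[-3K,3K]$, then \eqref{sampling} and a change of the time variable give
\begin{equation}\label{scaling}
\|F\|_{L^1_\tau\ell^2_n}=h^{-\frac52}\|F\|_{L^1_tL^2_x}
\qtq{and}
\|F\|_{L^2_\tau\ell^\infty_n}\leq h^{-1}\|F\|_{L^2_tL^\infty_x}.
\end{equation}
Recalling that $\omega=(-1)^ne^{-4\ui\tau}$, we define our approximate solution by
\begin{equation}\label{v}
v=h(f+\omega g)-\tfrac\sigma4h^3\bigl(\omega^{-1}f^2\overline g+\omega^2\overline fg^2\bigr).
\end{equation}

\begin{lemma}\label{L:consistency}
The function $v$ belongs to $W^{1,1}_\tau\ell^2_n$ and satisfies $|v|\leq C_Kh$, as well as
\begin{align}
\|v-h(f+\omega g)\|_{L^\infty_\tau\ell^2_n}&\leq C_Kh^{\frac52},\label{v close}\\
\|v\|_{L^2_\tau\ell^\infty_n}&\leq\|f\|_{L^2_tL^\infty_x}+\|g\|_{L^2_tL^\infty_x}+C_Kh^2,\label{v bound}\\
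\|\E(v)\|_{L^1_\tau\ell^2_n}&\leq h^{\frac12}\bigl(\delta_K+C_Kh^2\bigr).\label{v error}
\end{align}
\end{lemma}

\begin{proof}
The functions $f,g\in C_tL^2_x$ have Fourier support in $[-K,K]$, so they are bounded. Their equations show that $\partial_tf,\partial_tg\in L^2_{t,x}$. Hence each of $f$, $g$, $f^2\overline g$, and $\overline fg^2$ is bounded, belongs to $W^{1,2}_tL^2_x$, and has Fourier support in $[-3K,3K]$. Together with \eqref{sampling} and \eqref{scaling}, this proves every claim except \eqref{v error}.

Let $\Delta_hF(x)=h^{-2}[F(x+h)-2F(x)+F(x-h)]$. For $k\in\Z$,
\begin{align}
J(\omega^kF)&=(-1)^k\omega^k\bigl[2F+h^2\Delta_hF\bigr],\label{J action}\\
(\ui\partial_\tau+\DD)(\omega^kF)&=\omega^k\bigl[\mu_kF+h^2\bigl(\ui\partial_t+(-1)^k\Delta_h\bigr)F\bigr],\label{L action}
\end{align}
where $\mu_k=4k-2+2(-1)^k$. In particular, $\mu_0=\mu_1=0$, $\mu_{-1}=-8$, and $\mu_2=8$. The symbol of $\Delta_h$ is $-\xi^2+O(h^2\xi^4)$, so $\Delta_h$ and $h^{-2}(\Delta_h-\Delta)$ have norm at most $C_K$ on $L^2$ functions with Fourier support in $[-3K,3K]$.

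From \eqref{L action} we obtain
\[
(\ui\partial_\tau+\DD)v=h^3\Bigl[(\ui\partial_t+\Delta)f+\omega(\ui\partial_t-\Delta)g+2\sigma\bigl(\omega^{-1}f^2\overline g-\omega^2\overline fg^2\bigr)\Bigr]+R_1,
\]
where
\begin{align*}
R_1={}&h^3\bigl[(\Delta_h-\Delta)f-\omega(\Delta_h-\Delta)g\bigr]\\
&-\tfrac\sigma4h^5\bigl[\omega^{-1}(\ui\partial_t-\Delta_h)(f^2\overline g)+\omega^2(\ui\partial_t+\Delta_h)(\overline fg^2)\bigr].
\end{align*}
By \eqref{scaling}, $\|R_1\|_{L^1_\tau\ell^2_n}\leq C_Kh^{5/2}$.

Next, \eqref{J action} and \eqref{v close} give $\|Jv-2h(f-\omega g)\|_{L^\infty_\tau\ell^2_n}\leq C_Kh^{5/2}$. As $v$, $Jv$, and $h(f\pm\omega g)$ are all bounded by $C_Kh$, it follows that
\begin{align*}
|v|^2Jv&=2h^3(f^2-\omega^2g^2)(\overline f+\omega^{-1}\overline g)+R_2\\
&=2h^3\Bigl[|f|^2f-\omega|g|^2g+\omega^{-1}f^2\overline g-\omega^2\overline fg^2\Bigr]+R_2
\end{align*}
with $\|R_2\|_{L^\infty_\tau\ell^2_n}\leq C_Kh^{9/2}$. Thus $\|R_2\|_{L^1_\tau\ell^2_n}\leq C_Kh^{5/2}$ as well.

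The mixed terms in the two expansions cancel in $\E(v)$, leaving
\[
\E(v)=h^3(r_f+\omega r_g)+R_1-\sigma R_2 .
\]
Since $r_f$ and $r_g$ have Fourier support in $[-3K,3K]$, \eqref{v error} follows from \eqref{scaling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Taking $f=g=0$ in \eqref{isometry} gives
\begin{equation}\label{initial mass}
\|\alpha(0)\|_{\ell^2}^2=h\bigl[\|\psi^h(0)\|_{L^2}^2+\|\phi^h(0)\|_{L^2}^2\bigr].
\end{equation}
For the data \eqref{data} we have $N\leq h^{-1}<\frac\pi{2h}$, so \eqref{isometry} also shows that $\psi^h(0)=P_{\leq N}\psi_0$ and $\phi^h(0)=P_{\leq N}\phi_0$. These data therefore satisfy \eqref{general data}. Under \eqref{small h} they obey $\|\alpha(0)\|_{\ell^2}\leq\frac1{10}$, and Proposition~\ref{P:mass} provides the global solution.

It remains to deduce \eqref{E:main} from \eqref{general data}. By \eqref{initial mass}, $\|\alpha(0)\|_{\ell^2}^2=O(h)$. So for small $h$ the solution is global, $|\alpha|\leq\frac15$, and Proposition~\ref{P:Strichartz} bounds $\|J\alpha\|_{L^2_\tau\ell^\infty_n}$ uniformly in $h$.

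Fix $K$ and let $v$ be given by \eqref{v}. Once $h$ is small enough in terms of $K$, we have $|v|\leq\frac12$, and \eqref{v bound} and Lemma~\ref{L:mollify} bound $\|v\|_{L^2_\tau\ell^\infty_n}$ by a constant independent of $h$ and $K$. Proposition~\ref{P:stability} and \eqref{v error} then yield
\[
h^{-\frac12}\|\alpha-v\|_{L^\infty_\tau\ell^2_n}\leq A\Bigl[h^{-\frac12}\|\alpha(0)-v(0)\|_{\ell^2}+\delta_K+C_Kh^2\Bigr],
\]
where $A$ depends only on $\psi$, $\phi$, and $T$. By \eqref{isometry} and \eqref{v close}, the quantity $h^{-1/2}\|\alpha(h^{-2}t)-v(h^{-2}t)\|_{\ell^2}$ differs by at most $C_Kh^2$ from
\[
e_h(t)=\bigl[\|\psi^h(t)-f(t)\|_{L^2}^2+\|\phi^h(t)-g(t)\|_{L^2}^2\bigr]^{\frac12}.
\]
Moreover, $\limsup_{h\to0}e_h(0)\leq\delta_K$ by \eqref{general data}. Hence $\limsup_{h\to0}\sup_{|t|\leq T}e_h(t)\leq2A\delta_K$, and the triangle inequality gives
\[
\limsup_{h\to0}\Bigl[\|\psi^h-\psi\|_{L^\infty_tL^2_x}+\|\phi^h-\phi\|_{L^\infty_tL^2_x}\Bigr]\leq(4A+1)\,\delta_K .
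\]
The left-hand side does not depend on $K$, while $\delta_K\to0$ as $K\to\infty$ by Lemma~\ref{L:mollify}. This proves \eqref{E:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~J. Ablowitz and J.~F. Ladik, \emph{Nonlinear differential-difference equations}, J. Math. Phys. \textbf{16} (1975), 598--603.

\bibitem{Calabi} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. (2) \textbf{58} (1953), 1--23.

\bibitem{Dafermos} C.~M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{DiPerna} R.~J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. \textbf{28} (1979), 137--188.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Smoothing properties and retarded estimates for some dispersive evolution equations}, Comm. Math. Phys. \textbf{144} (1992), 163--188.

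\bibitem{HY} Y. Hong and C. Yang, \emph{Strong convergence for discrete nonlinear Schr\"odinger equations in the continuum limit}, SIAM J. Math. Anal. \textbf{51} (2019), 1297--1320.

\bibitem{KPV} C.~E. Kenig, G. Ponce, and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KOVW} R. Killip, Z. Ouyang, M. Visan, and L. Wu, \emph{Continuum limit for the Ablowitz--Ladik system}, Nonlinearity \textbf{36} (2023), 3751--3775; arXiv:2206.02720.

\bibitem{KOVW2} R. Killip, Z. Ouyang, M. Visan, and L. Wu, \emph{The modified Korteweg--de Vries limit of the Ablowitz--Ladik system}, Discrete Contin. Dyn. Syst. \textbf{45} (2025), 821--846.

\bibitem{KLS} K. Kirkpatrick, E. Lenzmann, and G. Staffilani, \emph{On the continuum limit for discrete NLS with long-range lattice interactions}, Comm. Math. Phys. \textbf{317} (2013), 563--591.

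\bibitem{KSM} P. Kirrmann, G. Schneider, and A. Mielke, \emph{The validity of modulation equations for extended systems with cubic nonlinearities}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{122} (1992), 85--91.

\bibitem{Ouyang} Z. Ouyang, \emph{Lattice approximations to NLS}, arXiv:2410.18949.

\bibitem{Stein} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Stewart} G. Stewart, \emph{Asymptotics for small data solutions of the Ablowitz--Ladik equation}, arXiv:2303.10496.

\bibitem{Tsutsumi} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\end{thebibliography}

\end{document}
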